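\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Op}{\mathcal O}
\newcommand{\As}{\mathcal As}
\newcommand{\Mag}{\mathcal Mag}
\newcommand{\Cmg}{\mathcal Cmg}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\un}{\underline n}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{On the coalgebra structure and the homotopy type\\ of free algebras over set operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

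\begin{document}
\maketitle

\begin{abstract}
We prove a nonlinear Poincar\'e-Birkhoff-Witt theorem. Let $\Op$ be an operad of sets with unit. The free $\Op$-algebra on a connected cocommutative coalgebra $C$ is naturally isomorphic, as a coalgebra and over every commutative ring, to the tensor algebra on a wedge of smash powers of $C$ if and only if $\Op$ has a binary operation and the symmetric groups act freely on $\Op$. Holtkamp's theorem is the case of the operads $\Mag_N$, primitive generators and characteristic $0$. Under the same condition the free $\Op$-algebra on a connected space is the loop space of a suspension. In particular, free H-spaces are loop spaces. For $\Mag_N$ we also give a canonical isomorphism, whose set-theoretic version is a natural group structure on free loops.

\medskip\noindent
\emph{Key words:} Operad, Hopf algebra, Poincar\'e-Birkhoff-Witt, James construction, H-space

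\noindent
\emph{MSC:} 16T15, 17A50, 18M60, 20N05, 55P35, 55P45
\end{abstract}

\section*{Introduction}

Theorems of Poincar\'e-Birkhoff-Witt type are known for many Hopf algebras with a non-associative multiplication. Free magma algebras were treated by Shestakov and Umirbaev \cite{SU}. Holtkamp \cite{Ho} considered the operads $\Mag_N$, $2\le N\le\omega$, with one free generator $\vee^k$ in each arity $2\le k\le N$. He proved that, over a field of characteristic $0$, the free $\Mag_N$-algebra $K\{X\}_N$ on a set of primitive variables is a cofree connected cocommutative coalgebra. Later work deals with envelopes of Sabinin algebras \cite{PI,MPS}, with Hopf operads \cite{LP}, with generalized bialgebras \cite{Lo}, and with functoriality \cite{DT}.

Cofreeness is a statement about primitive elements. It does not extend to positive characteristic, and it cannot describe the homotopy type of a space. In the associative case there is a description without these limits: the free algebra on a coalgebra is a tensor algebra, and the free monoid on a connected space $X$ is $\Omega\Sigma X$, by James \cite{Ja}. We show that this description does not depend on associativity.

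Let $\Op$ be an operad of sets in which $\Op(0)$ and $\Op(1)$ are single points and $\Op(2)\ne\emptyset$. Suppose that $\Sigma_n$ acts freely on $\Op(n)$ for all $n$. We prove that there are natural isomorphisms of coalgebras and natural homotopy equivalences
\[
\Op(C)\cong T\Bigl(\bigvee_{n\ge1}e_n\,C^{\wedge n}\Bigr),\qquad
\Op(X)\simeq\Omega\Sigma\Bigl(\bigvee_{n\ge1}e_n\,X^{\wedge n}\Bigr),
\]
see Theorems \ref{thmpbw} and \ref{thmspace}. Here $C$ is any connected graded cocommutative coalgebra over any commutative ring, $X$ is any connected pointed space, and $e_n$ is a multiplicity. The operad need not be free, regular or of finite type, and the conditions on $\Op(2)$ and on the action are necessary for the first formula. If the sets $\Op(n)$ are finite, then
\begin{equation}\label{eqseries}
\sum_{n\ge0}\frac{|\Op(n)|}{n!}\,t^n=\Bigl(1-\sum_{n\ge1}e_nt^n\Bigr)^{-1}.
\end{equation}
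For $\Mag=\Mag_2$ the $e_n$ are the Fine numbers, so the free H-space on $X$ has the homotopy type of
\[
\Omega\Sigma\bigl(X\vee X^{\wedge3}\vee2X^{\wedge4}\vee6X^{\wedge5}\vee18X^{\wedge6}\vee\ldots\bigr).
\]

A comparison of $K\{X\}_N$ with an associative Hopf algebra is proposed in \cite[Sections 5 and 6]{Ho}, where the count (\ref{eqseries}) is attributed to Novelli. For primitive generators in characteristic $0$, this comparison follows from cofreeness by counting. For general coalgebras and for spaces one has to construct a map, and to make it invertible at all primes at once. Our maps are modelled on the James-Hopf maps, which were used by Cohen \cite{Co} and by Selick and Wu \cite{SW} to study natural self-maps of $\Omega\Sigma X$ and of tensor algebras. Invertibility comes from a cancellation theorem over $\Z\Sigma_n$.

\medskip
In Section 1, we factor the operations of $\Op$ into primes, which defines the $e_n$. Section 2 introduces the coalgebras $\Op(C)$. In Section 3, we construct the James-Hopf maps and compute their leading terms. The theorem for coalgebras is proved in Section 4, and the theorem for spaces in Section 5. These proofs involve choices. In Section 6, we give a canonical isomorphism for the operads $\Mag_N$, and we show that the free loop is naturally a free group. In Section 7, we find the log-Catalan numbers of \cite{Ho} in a product decomposition of free H-spaces, and we give examples on the hypotheses.

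\section{Set operads and twisted coalgebras}

\subsection{Set operads}

By a \emph{set operad} we mean a symmetric operad $\Op$ of sets with $\Op(0)=\{1\}$ and $\Op(1)=\{\id\}$. For a finite set $S$, let $\Op[S]$ be the set of operations in the variables $x_i$, $i\in S$. Thus $\Op(n)=\Op[\un]$, where $\un=\{1,\ldots,n\}$. For $T\subseteq S$, the restriction $o|_T\in\Op[T]$ is obtained by substituting $1$ for the variables outside $T$. We call $\Op$ \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $\Op(n)$ for all $n$.

Unless otherwise stated, $\Op$ is $\Sigma$-free and $\Op(2)\neq\emptyset$. We fix a binary operation and write it $a\cdot b$. It has the two-sided unit $1$, and $x_1\cdot x_2\ne x_2\cdot x_1$.

\begin{exmp}
Every regular set operad, i.e.\ the symmetrization of a non-$\Sigma$-operad, is $\Sigma$-free. This includes $\As$ and the operads $\Mag_N$. The operations of $\Mag_N$ are the reduced planar trees with labeled leaves and with vertices of arity at most $N$. Substituting $1$ into $\vee^k$ gives $\vee^{k-1}$, where $\vee^1=\id$. The chosen product is $\vee^2$.

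A $\Sigma$-free operad which is not regular is obtained from $\Mag$ by freely adjoining a ternary operation with the restrictions $x_1\cdot x_2$, $x_2\cdot x_3$ and $x_3\cdot x_1$.
\end{exmp}

\subsection{Prime operations}

\begin{defn}\label{defprime}
We define primes by induction on the arity. For $S\ne\emptyset$, an operation in $\Op[S]$ is \emph{prime} if it is not of the form $w\cdot a$ with $w\in\Op[T]$ prime, $a\in\Op[S\setminus T]$ and $\emptyset\ne T\ne S$.

Let $E_n$ be a set of representatives for the $\Sigma_n$-orbits of primes in $\Op(n)$, and put $e_n=|E_n|$ and $E=\bigsqcup_nE_n$. Then $e_1=1$. Let $E^*$ be the set of words in the alphabet $E$. For $u\in E^*$, let $|u|$ be the sum of the arities of its letters.
\end{defn}

The next lemma is akin to the freeness results of \cite{AM}.

\begin{lem}\label{lemprime}
Every operation in $\Op[S]$ is uniquely of the form $w_1\cdot(w_2\cdot(\ldots w_k))$, where the $w_j$ are primes on the blocks of an ordered partition of $S$. Hence the orbits of $\Sigma_n$ on $\Op(n)$ correspond to the words $u\in E^*$ with $|u|=n$, and (\ref{eqseries}) holds if all $\Op(n)$ are finite.
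\end{lem}

\begin{proof}
Existence follows from the definition by induction. Suppose that $w\cdot a=w'\cdot a'$ with primes $w\in\Op[T]$ and $w'\in\Op[T']$, where $a$ or $a'$ may be $1$. If there were $i\in T\setminus T'$ and $j\in T'\setminus T$, restriction to $\{i,j\}$ would give $x_i\cdot x_j=x_j\cdot x_i$. So we may assume $T\subseteq T'$. Restriction to $T'$ gives $w'=w\cdot(a|_{T'\setminus T})$. Since $w'$ is prime, $T=T'$ and $w=w'$. Restriction to the complement gives $a=a'$, and we conclude by induction.
\end{proof}

\subsection{Twisted coalgebras}

A \emph{twisted coalgebra} $\bD$ consists of free abelian groups $\bD[S]$, functorial for bijections of finite sets, with $\bD[\emptyset]=\Z$, and of natural maps
\[
\Delta_{S,T}:\bD[S\sqcup T]\to\bD[S]\otimes\bD[T]
\]
which are coassociative, counital and cocommutative. We write $\bD(n)=\bD[\un]$. An element of positive arity is \emph{primitive} if it is killed by all $\Delta_{S,T}$ with $S,T\neq\emptyset$. A \emph{multiplication} on $\bD$ is a unital product $\bD[S]\otimes\bD[T]\to\bD[S\sqcup T]$ which is a morphism of twisted coalgebras. It need not be associative. The commutator of two primitive elements is primitive.

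We need two twisted coalgebras with multiplication.
\begin{itemize}
\item Let $\bA[S]=\Z\Op[S]$, with $\Delta_{S,T}(o)=o|_S\otimes o|_T$ and the product of $\Op$ (cf.\ \cite{LP}).
\item Let $\bB$ be the free twisted associative algebra on the letters $w\in E$. Thus a basis of $\bB[S]$ is given by the words $u\in E^*$ whose $|u|$ inputs are labeled bijectively by $S$. The labeled letters are declared to be primitive.
\end{itemize}
The $\Z\Sigma_n$-module $\bB(n)$ is free on the words $u$ with $|u|=n$, labeled in the standard order. By Lemma \ref{lemprime}, $\bA(n)$ is free of the same rank.

The proof of the following lemma is a standard argument for twisted Hopf algebras (cf.\ \cite{St}).

\begin{lem}\label{lemmodprim}
Let $\bD,\bD'$ be twisted coalgebras which admit multiplications. Let $\varphi:\bD\to\bD'$ be a morphism of twisted coalgebras which is bijective in arities less than $n$. Then $\varphi$ induces a bijection $\bD(n)/\Prim\bD(n)\to\bD'(n)/\Prim\bD'(n)$.
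\end{lem}

\begin{proof}
Let $F_j$ be the set of $a\in\bD(n)$ such that $\Delta_{S,T}(a)=0$ whenever $n\in T$ and $|T|<j$. Then $F_1=\bD(n)$, and $F_n=\Prim\bD(n)$ by cocommutativity.

Let $j<n$, $a\in F_j$, $n\in T$ and $|T|=j$. If $T=T'\sqcup T''$ with $T'\ne\emptyset$ and $n\in T''$, then
\[
(\id\otimes\Delta_{T',T''})\Delta_{S,T}(a)=(\Delta_{S,T'}\otimes\id)\Delta_{S\sqcup T',T''}(a)=0.
\]
So the maps $\Delta_{S,T}$ define an injection
\[
F_j/F_{j+1}\longrightarrow\bigoplus_{n\in T,\ |T|=j}\bD[\un\setminus T]\otimes\Prim\bD[T].
\]
It is also surjective. Indeed, let $b\in\bD[\un\setminus T]$ and $p\in\Prim\bD[T]$. For $n\in T'$, the component $\Delta_{S',T'}(b\cdot p)$ vanishes unless $T\subseteq T'$, and it equals $b\otimes p$ for $T'=T$.

The same holds for $\bD'$. The direct sum involves only arities less than $n$. Hence $\varphi$ is bijective on $F_j/F_{j+1}$ for all $j<n$.
\end{proof}

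\section{Free $\Op$-algebras generated by coalgebras}

Let $K$ be a commutative ring. From now on, a \emph{coalgebra} is a graded, coassociative, counital and cocommutative $K$-coalgebra $C=K\oplus\bar C$ with $\bar C$ in positive degrees. The Koszul sign rule is understood, and signs are suppressed. We assume neither flatness nor finite type. Ungraded variables may be placed in degree $2$.

The tensor product is the categorical product of coalgebras. The \emph{wedge} $C\vee D=K\oplus\bar C\oplus\bar D$ is their coproduct. The \emph{smash product} $C\wedge D=K\oplus(\bar C\otimes\bar D)$ is the quotient of $C\otimes D$ by the coideal $\bar C\otimes1+1\otimes\bar D$. We write $T(C)$ for the tensor algebra on $\bar C$. It is a Hopf algebra whose comultiplication extends that of $C$.

\begin{defn}
For any set operad $\Op$, let
\[
\Op(C)=\bigoplus_{n\ge0}K\Op(n)\otimes_{\Sigma_n}\bar C^{\otimes n}
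\]
be the free unitary $\Op$-algebra on $\bar C$. The $n$-th summand is said to have \emph{length} $n$. Let $\Op$ act diagonally on tensor products, and extend the comultiplication of $C$ to a morphism of $\Op$-algebras $\Delta:\Op(C)\to\Op(C)\otimes\Op(C)$.
\end{defn}

Coassociativity and cocommutativity can be checked on generators. So $\Op(C)$ is a coalgebra, and each operation of $\Op$ acts on it by a morphism of coalgebras. We have $\As(C)=T(C)$. If $\bar C$ is free on a set $X$ of primitive variables, then $\Mag_N(C)$ is the Hopf algebra $(K\{X\}_N,\Delta_a)$ of \cite{Ho}.

The coalgebra to be compared with $\Op(C)$ is $T(W(C))$, where
\[
W(C)=\bigvee_{w\in E}C^{\wedge|w|},\qquad
T(W(C))=\bigoplus_{u\in E^*}\bar C^{\otimes|u|}=\bigoplus_{n\ge0}\bB(n)\otimes_{\Sigma_n}\bar C^{\otimes n}.
\]
Again the $n$-th summand has length $n$. In each degree only finitely many lengths occur. If $\bar C$ is the free abelian group on primitive variables of degree $2$, the multilinear parts of $\Op(C)$ and $T(W(C))$ are $\bA$ and $\bB$.

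An $\Op$-algebra in sets is said to have \emph{left division} if all maps $b\mapsto a\cdot b$ are bijective. We write $b\mapsto a\backslash b$ for their inverses.

\begin{lem}\label{lemdivision}
For every coalgebra $D$, the set $\Hom(D,\Op(C))$ of coalgebra morphisms is an $\Op$-algebra with left division.
\end{lem}

\begin{proof}
The shear map $a\otimes b\mapsto\sum a_{(1)}\otimes(a_{(2)}\cdot b)$ is an endomorphism of the coalgebra $\Op(C)\otimes\Op(C)$. It differs from the identity by a map which lowers the degree of the first factor, so it is an automorphism. On morphisms from $D$ it induces $(f,g)\mapsto(f,f\cdot g)$.
\end{proof}

\section{Brunnian terms and James-Hopf maps}

\begin{defn}
A \emph{term} in $y_1,\ldots,y_n$ is an expression built from these variables by the operations of $\Op$ (including $1$) and by $\backslash$. Two terms are identified if they agree in every $\Op$-algebra with left division. A term is \emph{Brunnian} if it becomes $1$ whenever one of the $n$ variables is replaced by $1$.
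\end{defn}

Put $\delta_it=(t|_{y_i=1})\backslash t$. This term becomes $1$ for $y_i=1$. It also becomes $1$ for $y_j=1$ if $t$ does. Hence $\delta_n\cdots\delta_1t$ is always Brunnian.

By Lemma \ref{lemdivision}, we can evaluate $t$ on the $n$ projections $C^{\otimes n}\to C\subseteq\Op(C)$. The result is a morphism of coalgebras $t_C:C^{\otimes n}\to\Op(C)$, which is natural in $C$.

We can also evaluate $t$ in $\bigoplus_{S\subseteq\un}\bA[S]$, the free $\Op$-algebra over $\Z$ on $x_1,\ldots,x_n$ modulo the monomials with a repeated variable. Its elements with constant coefficient $1$ form an $\Op$-algebra with left division. We write
\[
t(1+x_1,\ldots,1+x_n)=\sum_{S\subseteq\un}t_S,\qquad t_S\in\bA[S],
\]
and call $\langle t\rangle=t_{\un}$ the \emph{symbol} of $t$. The components are determined recursively by
\begin{equation}\label{eqrec}
o(t^1,\ldots,t^m)_S=\sum_{S=S_1\sqcup\ldots\sqcup S_m}o(t^1_{S_1},\ldots,t^m_{S_m}),\qquad
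\sum_{S=S'\sqcup S''}t_{S'}\cdot(t\backslash t')_{S''}=t'_S.
\end{equation}

\begin{lem}\label{lemleading}
For $c\in\bar C^{\otimes n}$, the element $t_C(c)$ is the sum of $\langle t\rangle\otimes c$ and of elements of length greater than $n$.
\end{lem}

\begin{proof}
Filter $C$ by $C\supseteq\bar C\supseteq0$, and $\Op(C)$ by the submodules of length at least $k$. The comultiplications and the operations respect these filtrations. Passing to the associated graded objects amounts to making $\bar C$ primitive. The shear map is bijective on the associated graded object, so its inverse respects the filtration too. We may therefore assume that $\bar C$ is primitive.

Now $C^{\otimes n}$ is the direct sum of the modules $\bar C^{\otimes S}$, $S\subseteq\un$, and its comultiplication is the sum over all decompositions $S=S'\sqcup S''$. So the restrictions of $t_C$ to these summands satisfy the recursion (\ref{eqrec}), with the same initial values.
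\end{proof}

For $\Op=\Mag$, the next lemma is close to a result of Mostovoy and P\'erez-Izquierdo \cite{MP}, who found the Shestakov-Umirbaev operations as leading terms of associator deviations.

\begin{lem}\label{lemsymbol}
For $n\ge1$, the symbols of the Brunnian terms in $n$ variables are exactly the elements of $\Prim\bA(n)$.
\end{lem}

\begin{proof}
1) Take $K=\Z$, and let $\bar C$ be free on primitive variables $x_1,\ldots,x_n$ of degree $2$. Since $t_C$ is a morphism of coalgebras, $\Delta_{S,T}(t_{S\sqcup T})=t_S\otimes t_T$. If $t$ is Brunnian, then $t_S=0$ for $\emptyset\ne S\ne\un$, so $\langle t\rangle$ is primitive. If $t$ and $t'$ are Brunnian, then so are $t\cdot t'$ and $t\backslash1$, with symbols $\langle t\rangle+\langle t'\rangle$ and $-\langle t\rangle$. Thus the symbols in question form a subgroup of $\Prim\bA(n)$.

2) Define a linear map $\pi:\bA(n)\to\Prim\bA(n)$ by $\pi(o)=\langle\delta_n\cdots\delta_1o(y_1,\ldots,y_n)\rangle$ for $o\in\Op(n)$. Its image lies in this subgroup.

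Let $S\neq\emptyset$. If $i\notin S$, then $(\delta_it)_S=0$. If $i\in S$, then by (\ref{eqrec}) and induction on $|S|$, the difference $(\delta_it)_S-t_S$ is an integer combination of bracketed products of $t_{S_1},\ldots,t_{S_k}$. Here $S_1,\ldots,S_k$ runs through partitions of $S$ into $k\ge2$ non-empty sets, and the coefficients do not depend on $t$.

Since $o(y_1,\ldots,y_n)_S=o|_S$, it follows that $\pi(o)-o$ is a fixed combination of bracketed products of restrictions $o|_{S_1},\ldots,o|_{S_k}$ with $k\ge2$. In other words, $\pi-\id$ is a combination of maps which factor through the iterated comultiplications $\Delta_{S_1,\ldots,S_k}$. These kill primitive elements, so $\pi$ is the identity on $\Prim\bA(n)$.
\end{proof}

\begin{defn}
Let $\beta=(\beta_u)$ be a family of Brunnian terms, indexed by the non-empty words $u\in E^*$, where $\beta_u$ has $|u|$ variables. Given $u=w_1\ldots w_k$, divide $y_1,\ldots,y_{|u|}$ into consecutive blocks of sizes $|w_1|,\ldots,|w_k|$. For $I\subseteq\{1,\ldots,k\}$, let $u_I$ be the corresponding subword and $y_I$ the list of variables in the corresponding blocks. We put
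\[
f_u=\prod_{\emptyset\ne I\subseteq\{1,\ldots,k\}}\beta_{u_I}(y_I).
\]
The factors are ordered lexicographically and bracketed as in $a_1\cdot(a_2\cdot(\ldots))$. For the empty word, $f_u=1$.
\end{defn}

Two properties of $f_u$ follow from the fact that the factors are Brunnian.
\begin{itemize}
\item[(F1)] If a variable in the $j$-th block is replaced by $1$, then $f_u$ becomes $f_{u'}$ in the variables of the other blocks, where $u'$ is $u$ without its $j$-th letter.
\item[(F2)] The difference $\langle f_u\rangle-\langle\beta_u\rangle$ depends only on the $\beta_v$ with $|v|<|u|$.
\end{itemize}

\begin{prop}\label{propjh}
Let $\Phi^\beta_C:T(W(C))\to\Op(C)$ be the linear map which agrees with $(f_u)_C$ on the summand $\bar C^{\otimes|u|}$ of index $u$. Let $\varphi^\beta:\bB\to\bA$ be the equivariant map with $\varphi^\beta(u)=\langle f_u\rangle$.
\begin{itemize}
\item[(i)] The map $\Phi^\beta_C$ is a morphism of coalgebras, natural in $C$, and $\varphi^\beta$ is a morphism of twisted coalgebras.
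\item[(ii)] If $\varphi^\beta$ is bijective, then $\Phi^\beta_C$ is bijective for all $K$ and $C$.
\end{itemize}
We call $\Phi^\beta_C$ the James-Hopf map of $\beta$.
\end{prop}

\begin{proof}
1) For $u=w_1\ldots w_k$, let $\iota_u:C^{\otimes|u|}\to T(W(C))$ be the product, in $T(W(C))$, of the projections $C^{\otimes|w_j|}\to C^{\wedge|w_j|}$ onto the wedge summands of index $w_j$. It is a morphism of coalgebras. We claim that
\begin{equation}\label{eqiota}
\Phi^\beta_C\circ\iota_u=(f_u)_C.
\end{equation}
Decompose each tensor factor $C$ as $K\oplus\bar C$. On $\bar C^{\otimes|u|}$ the claim is the definition. On a summand in which some block contains both a factor $K$ and a factor $\bar C$, the map $\iota_u$ vanishes, and so does $(f_u)_C$ by (F1). On a summand in which some block consists of factors $K$, property (F1) reduces the claim to a shorter word.

The images of the $\iota_u$ span $T(W(C))$, so (\ref{eqiota}) shows that $\Phi^\beta_C$ is a morphism of coalgebras. Naturality is clear. Taking multilinear parts for primitive variables over $\Z$ gives the assertion on $\varphi^\beta$.

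2) By Lemma \ref{lemleading}, $\Phi^\beta_C$ does not decrease length. Its length-preserving part is the direct sum of the maps $\varphi^\beta\otimes_{\Sigma_n}\id_{\bar C^{\otimes n}}$. Since the length is bounded in each degree, (ii) follows.
\end{proof}

\section{A nonlinear Poincar\'e-Birkhoff-Witt theorem}

It remains to choose $\beta$ such that $\varphi^\beta$ is bijective. Put $\Lambda=\Z\Sigma_n$. We use two classical facts about this ring.
\begin{itemize}
\item[(B)] If $\lambda_1\Lambda+\lambda_2\Lambda+\nu\Lambda=\Lambda$, then there are $s_1,s_2\in\Lambda$ with $(\lambda_1+\nu s_1)\Lambda+(\lambda_2+\nu s_2)\Lambda=\Lambda$. This is the stable range theorem of Bass \cite{Ba}, for a ring which is finitely generated as a $\Z$-module.
\item[(J)] If $Q\oplus\Lambda\cong\Lambda^2$, then $Q\cong\Lambda$. This is a case of Jacobinski's cancellation theorem, see \cite{Jac} or \cite[\S51]{CR}. The Eichler condition holds because $\Q\Sigma_n$ is a product of matrix algebras over $\Q$.
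\end{itemize}
Two homomorphisms $f:F\to M$ and $g:F'\to M$ of left $\Lambda$-modules are called \emph{equivalent} if $f=g\alpha$ for some isomorphism $\alpha:F\to F'$. We write $f\oplus0_r$ for the extension of $f$ by zero to $F\oplus\Lambda^{(r)}$, where $\Lambda^{(r)}$ is free of rank $r$. The next proof follows the pattern of Bass's cancellation theorem.

\begin{lem}\label{lemcancel}
Let $f:F\to M$ and $g:F'\to M$ be surjective, where $F$ and $F'$ are free $\Lambda$-modules of the same rank $\kappa$. Then $f$ and $g$ are equivalent in each of the following cases.
\begin{itemize}
\item[(i)] The rank $\kappa$ is finite, and $f$ vanishes on a member of a basis of $F$.
\item[(ii)] The rank $\kappa$ is infinite, and each of $f$ and $g$ vanishes on $\kappa$ members of a basis.
\end{itemize}
\end{lem}

\begin{proof}
1) Choose $s:F'\to F$ with $fs=g$. The automorphism $(y,z)\mapsto(y+s(z),z)$ of $F\oplus F'$ shows that $f\oplus0_\kappa$ is equivalent to $(f,g)$. By symmetry, $f\oplus0_\kappa$ and $g\oplus0_\kappa$ are equivalent. In case (ii), they are equivalent to $f$ and $g$ respectively, and we are done.

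2) In case (i), it suffices to show that an equivalence between $g\oplus0_{r+1}$ and $f\oplus0_{r+1}$ yields one between $g\oplus0_r$ and $f\oplus0_r$. By hypothesis we can write the domain of $f\oplus0_{r+1}$ as $P\oplus\Lambda^2$, where the map vanishes on $\Lambda^2$ and the last coordinate is the last one adjoined. Let $v=(v_0,\lambda_1,\lambda_2)$ be the image, under the given equivalence, of the last basis vector adjoined to $F'$. Then $v_0$ maps to $0$ in $M$, and $\psi(v)=1$ for some linear form $\psi$. We move $v$ to $(0,0,1)$ by automorphisms which commute with the map to $M$.

Apply (B) with $\nu=\psi(v_0)$. After the automorphism
\[
(y,a,b)\mapsto\bigl(y,\ a+\psi(y)s_1,\ b+\psi(y)s_2\bigr),
\]
the vector $(\lambda_1,\lambda_2)$ generates a direct summand of $\Lambda^2$ isomorphic to $\Lambda$. Its complement is free by (J). So an automorphism of $\Lambda^2$ moves $v$ to $(v_0,0,1)$. Finally, apply $(y,a,b)\mapsto(y-bv_0,a,b)$.

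The equivalence now sends the last basis vector to the last basis vector. Dividing by these vectors gives the claim.
\end{proof}

\begin{lem}\label{lembasis}
\begin{itemize}
\item[(i)] If $e_k\ne0$ for some $2\le k\le n$, then $\bB(n)$ has a $\Lambda$-basis which contains a primitive element.
\item[(ii)] If $\bA(n)$ and $\bB(n)$ have infinite rank $\kappa$, then each of them has a $\Lambda$-basis which contains $\kappa$ primitive elements.
\end{itemize}
\end{lem}

\begin{proof}
1) Let $w\in E_k$ with $k\ge2$, labeled by the last $k$ variables. The element
\[
[x_1,[x_2,\ldots[x_{n-k},w]\ldots]]\in\bB(n)
\]
is primitive. Its only summand which ends in a letter of arity at least $2$ is $x_1\ldots x_{n-k}w$, with coefficient $1$. So it can replace this word in the basis, and this can be done for all $w\in E_k$ at once. This proves (i).

2) The cardinality of $\Op(m)$ does not decrease with $m$. In case (ii), let $k$ be minimal with $|\Op(k)|=\kappa$. Then $2\le k\le n$. Call an operation of arity $k$ \emph{new} if it is not a product of two operations of positive arity. Fewer than $\kappa$ operations in $\Op(k)$ are not new, and new operations are prime. So $E_k$ contains $\kappa$ new elements, and step 1) gives the assertion for $\bB(n)$.

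3) For a new $w\in E_k$, again in the last $k$ variables, put
\[
o_w=x_1\cdot(x_2\cdot(\ldots(x_{n-k}\cdot w))),\qquad q_w=[x_1,[x_2,\ldots[x_{n-k},\pi(w)]\ldots]],
\]
with $\pi$ as in the proof of Lemma \ref{lemsymbol}. The $q_w$ are primitive, and the $o_w$ lie in distinct orbits by Lemma \ref{lemprime}. Recall that $\pi(w)-w$ is a combination of operations which are not new.

Each summand of $q_w$ arises from a summand $v$ of $\pi(w)$ by multiplying with $x_{n-k},\ldots,x_1$ in turn, on the left or on the right. Its restriction to a set of $k$ variables is not new, except possibly for the set of the last $k$ variables. Suppose that it lies in the orbit of some $o_{w'}$. Then it has a new restriction, so $v=w$. Moreover, its restriction to $\{i,j\}$ with $i\le n-k<j$ must be $x_i\cdot x_j$. So all multiplications were on the left, and the summand is $o_w$.

Thus $q_w-o_w$ involves none of the orbits of the $o_{w'}$. Therefore the $q_w$ can replace the $o_w$ in a basis of $\bA(n)$.
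\end{proof}

\begin{thm}\label{thmpbw}
For an arbitrary set operad $\Op$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The operad $\Op$ is $\Sigma$-free, and $\Op(2)\ne\emptyset$.
\item[(b)] There are cardinals $e_n$ such that, over every commutative ring $K$, there is an isomorphism of coalgebras
\[
T\Bigl(\bigvee_{n\ge1}e_n\,C^{\wedge n}\Bigr)\longrightarrow\Op(C)
\]
which is natural in the connected graded cocommutative coalgebra $C$.
\end{itemize}
If (a) holds, one can take the $e_n$ of Definition \ref{defprime} and a James-Hopf map $\Phi^\beta_C$, where $\beta$ is independent of $K$ and $C$.
\end{thm}

\begin{proof}
1) Assume (a). We choose the $\beta_u$ by induction on $n=|u|$, such that $\varphi^\beta$ is bijective in arity $n$. Then (b) follows from Proposition \ref{propjh}. For $n=1$ we take the term $y_1$.

Let $n\ge2$. Provisionally put $\beta_u=1$ for $|u|\ge n$, and let $\varphi^0$ be the resulting morphism $\bB\to\bA$. It is bijective in arities less than $n$.

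2) Suppose that $e_k=0$ for all $2\le k\le n$. In this case we keep the provisional choice, as we did in the lower arities. The module $\bB(n)$ is free on one word, which $\varphi^0$ sends to $x_1\cdot(x_2\cdot(\ldots x_n))$. This is a basis of $\bA(n)$ by Lemma \ref{lemprime}.

3) Otherwise let $g:\bA(n)\to M=\bA(n)/\Prim\bA(n)$ be the projection, and let $f=g\varphi^0:\bB(n)\to M$. By Lemma \ref{lemmodprim}, $f$ is surjective with kernel $\Prim\bB(n)$. The modules $\bA(n)$ and $\bB(n)$ are free of the same rank. By Lemmas \ref{lembasis} and \ref{lemcancel}, there is a $\Lambda$-linear isomorphism $\alpha:\bB(n)\to\bA(n)$ with $g\alpha=g\varphi^0$.

For every word $u$ with $|u|=n$, the element $\alpha(u)-\varphi^0(u)$ is primitive. By Lemma \ref{lemsymbol}, it is the symbol of a Brunnian term, and we take this term as $\beta_u$. By (F2), the new map $\varphi^\beta$ equals $\alpha$ in arity $n$, and it is unchanged in lower arities. This completes the induction.

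4) Assume (b). Take $K=\Z$, and let $\bar C$ be free on primitive variables $x_1,\ldots,x_n$ of degree $2$. Consider on both sides the elements of degree $2n$ which are killed by each of the $n$ endomorphisms that send one variable to $0$ and fix the others. In $\Op(C)$ they form the $\Z\Sigma_n$-module $\Z\Op(n)$. In the tensor algebra they form a free $\Z\Sigma_n$-module. By naturality these modules are isomorphic.

The case $n=1$ gives $e_1=1$, and then the case $n=2$ gives $\Op(2)\ne\emptyset$. If the action on $\Op(n)$ were not free, some permutation of prime order $p$ would fix an operation. Then $\Z\Op(n)$ would have a trivial direct summand $\Z$ as a module over a cyclic group of order $p$. This is impossible for a free module.
\end{proof}

\begin{cor}\label{corhopf}
Let $\Op$ satisfy condition (a).
\begin{itemize}
\item[(i)] The coalgebra $\Op(C)$ carries a natural associative multiplication, for which it is a Hopf algebra and a tensor algebra.
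\item[(ii)] If all $\Op(n)$ are finite, then the coalgebra-valued functor $C\mapsto\Op(C)$ is determined up to isomorphism by the numbers $|\Op(n)|$.
\item[(iii)] If $K$ is a field of characteristic $0$, then $\Op(C)$ is the cofree connected cocommutative coalgebra on its primitive elements. If moreover $\bar C=V$ is primitive, these are naturally isomorphic to the free Lie algebra on $\bigoplus_ne_nV^{\otimes n}$.
\end{itemize}
\end{cor}

\begin{proof}
Assertions (i) and (ii) follow from the theorem and (\ref{eqseries}). For (iii), apply the classical theorems of Cartier-Milnor-Moore and Poincar\'e-Birkhoff-Witt \cite{MM} to $T(W(C))$. If $\bar C$ is primitive, so is $\overline{W(C)}$, and $T(W(C))$ is the enveloping algebra of a free Lie algebra.
\end{proof}

For $\Op=\Mag_N$ and primitive generators, assertion (iii) contains the cofreeness theorem of \cite[Section 5]{Ho}.

\section{Free $\Op$-spaces are loop spaces}

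By a space we mean a pointed simplicial set or its geometric realization. Let $\Op(X)$ be the free $\Op$-algebra on $X$, formed degreewise, with the base point as $1$. Thus $\As(X)$ is the James construction $J(X)$, and $\Mag(X)$ is the free H-space on $X$ with a strict unit. We put $W(X)=\bigvee_{w\in E}X^{\wedge|w|}$.

\begin{thm}\label{thmspace}
Let $\Op$ be a $\Sigma$-free set operad with $\Op(2)\ne\emptyset$. For every connected space $X$ there is a homotopy equivalence
\[
\Op(X)\simeq\Omega\Sigma\Bigl(\bigvee_{n\ge1}e_n\,X^{\wedge n}\Bigr),
\]
and these equivalences are natural in the pointed homotopy category.
\end{thm}

\begin{proof}
1) Put $M=\Op(X)$. Let $K$ be a field and $C=H_*(X;K)$. The inclusion of $X$ induces a morphism $\Op(C)\to H_*(M;K)$ of $\Op$-algebras and of coalgebras. Filter $M$ by the subspaces $F_n$ of elements of length at most $n$. Since $\Op$ is $\Sigma$-free, $F_n/F_{n-1}$ is a wedge of copies of $X^{\wedge n}$, one for each orbit in $\Op(n)$. By the K\"unneth theorem, the part of length $n$ of $\Op(C)$ maps isomorphically onto $H_*(F_n,F_{n-1};K)$. Hence the long exact sequences of these pairs break up into short ones, and by induction $H_*(M;K)=\Op(C)$. In the same way, $H_*(J(W(X));K)=T(W(C))$.

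2) The space $M$ is a connected H-space, so $(a,b)\mapsto(a,a\cdot b)$ is a homotopy equivalence of $M\times M$. Hence each set $[Y,M]$ of pointed homotopy classes is an $\Op$-algebra with left division. A term $t$ in $n$ variables therefore defines a class $t_X\in[X^n,M]$. It is natural in $X$ and induces $t_C$ in homology.

We claim that a class in $[X^n,M]$ which is trivial on all faces $X^{n-1}\subseteq X^n$ comes from a unique class in $[X^{\wedge n},M]$. First replace $M$ by a loop space $\Omega Z$. By the splitting $\Sigma X^n\simeq\bigvee_{\emptyset\ne S\subseteq\un}\Sigma X^{\wedge S}$, every class in $[X^n,\Omega Z]$ is uniquely an ordered product of classes pulled back from the $X^{\wedge S}$. Restriction to the $i$-th face deletes the factors with $i\in S$. This proves the claim for $\Omega Z$. It follows for $M$, which is a retract of $J(M)\simeq\Omega\Sigma M$ by \cite{Ja}.

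3) Let $\beta$ be the family of Theorem \ref{thmpbw}. By step 2), each $(\beta_u)_X$ is represented by a pointed map $b_u:X^{\wedge|u|}\to M$. For $u=w_1\ldots w_k$, and points $a_j$ in the summands of $W(X)$ of index $w_j$, put
\begin{equation}\label{eqjhspace}
\Phi(a_1\ldots a_k)=\prod_{\emptyset\ne I\subseteq\{1,\ldots,k\}}b_{u_I}\Bigl(\bigwedge_{j\in I}a_j\Bigr),
\end{equation}
with the same order and bracketing as in $f_u$. If $a_j$ is the base point, all factors with $j\in I$ are equal to the strict unit. So (\ref{eqjhspace}) defines a continuous map $\Phi:J(W(X))\to M$.

Its composite with the canonical map $X^{|u|}\to J(W(X))$ represents $(f_u)_X$. By (\ref{eqiota}), $\Phi$ induces $\Phi^\beta_C$ in homology. Thus $\Phi$ is a homology isomorphism over every field, and hence over $\Z$. Both spaces are connected H-spaces, so $\Phi$ is a homotopy equivalence. Finally, $J(W(X))\simeq\Omega\Sigma W(X)$ naturally, by \cite{Ja}.

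4) Let $g:X\to X'$ be a map, and let $b'_u$ be the maps chosen for $X'$. By the uniqueness in step 2), there are pointed homotopies $b'_u\circ g^{\wedge|u|}\simeq\Op(g)\circ b_u$. Inserting them into (\ref{eqjhspace}) gives a homotopy $\Phi'\circ J(W(g))\simeq\Op(g)\circ\Phi$.
\end{proof}

\section{Canonical isomorphisms for free operads}

For the operads $\Mag_N$ no choices are needed. The construction uses left multiplications and the left inner mappings of loop theory (cf.\ \cite{Br,MPS}). It is an algebraic form of the Hopf construction of an H-space, combined with Lazard elimination.

Let $A=\Mag_N(C)$ and $R=T(A)$, and let $\ell:A\to R$ be the inclusion. The algebra $R$ acts on $A$ by $\ell(a)b=a\cdot b$, and the action $R\otimes A\to A$ is a morphism of coalgebras. In the groups $\Hom(A^{\otimes k},R)$ we form the elements
\[
\eta=\ell(a\cdot b)^{-1}\ell(a)\ell(b),\qquad
\eta_k=\delta_k\cdots\delta_1\,\ell\bigl(\vee^k(a_1,\ldots,a_k)\bigr)\quad(3\le k\le N).
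\]
Here $a,b,a_i$ stand for the projections, and $\delta_ig=(g|_{a_i=1})^{-1}g$. These morphisms are trivial when one argument is $1$, so they factor through $A^{\wedge2}$ and $A^{\wedge k}$. Put
\[
H=T(A^{\wedge2}),\qquad Z=C\vee\bigvee_{3\le k\le N}A^{\wedge k},\qquad Y=(H\otimes Z)/(\bar H\otimes1).
\]
Then $\eta$ extends to a morphism of Hopf algebras $H\to R$. The maps $\ell|_C$ and $\eta_k$ define a morphism $\zeta:Z\to R$. The conjugate $\eta(h)\zeta(z)\eta(h)^{-1}\in\Hom(H\otimes Z,R)$ factors through $Y$, and it extends to a morphism of Hopf algebras $\rho:T(Y)\to R$.

\begin{thm}\label{thmcanon}
For $2\le N\le\omega$, the map $T(Y)\to\Mag_N(C)$, $r\mapsto\rho(r)1$, is a natural isomorphism of coalgebras.
\end{thm}

\begin{proof}
1) Let $\lambda:R\to\bar A$ be the projection onto tensors of length one. For morphisms of coalgebras $g,g'$ into $R$, we have $\lambda\circ(gg')=\lambda\circ g+\lambda\circ g'$. Hence $\lambda\eta=-\vee^2$ on $\bar A^{\otimes2}$, and $\lambda\eta_k=\vee^k$ on $\bar A^{\otimes k}$. Decomposing trees at the root gives
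\[
\bar A\cong\bar C\oplus\bigoplus_{2\le k\le N}\bar A^{\otimes k}.
\]
So the algebra morphism $T(Z\vee A^{\wedge2})\to R$ given by $\zeta$ and $\eta$ has a bijective linear part, and is therefore bijective. Thus $R$ is the free product $T(Z)*H$.

2) Let $H$ act on $\bar Y=H\otimes\bar Z$ through the first factor, and diagonally on $T(Y)$. Form the smash product algebra $T(Y)\#H$. The map $\rho$ and the inclusion of $H$ define an algebra morphism $T(Y)\#H\to T(Z)*H$. It has an inverse, which is the identity on $H$ and sends $z\in\bar Z$ to $1\otimes z\in\bar Y$. Hence multiplication $T(Y)\otimes H\to R$ is bijective, and $\rho$ induces a bijection $T(Y)\to R/R\bar H$.

3) The definition of $\eta$ shows that $\bar H$ annihilates $1\in A$. It also shows that
\[
\ell(a)\ell(b)=\sum\ell(a_{(1)}\cdot b_{(1)})\,\eta(a_{(2)}\otimes b_{(2)})\equiv\ell(a\cdot b)\pmod{R\bar H}.
\]
So $\ell(A)+R\bar H$ is a left ideal containing $1$, and equals $R$. Since $\ell(a)1=a$, the map $r\mapsto r1$ induces a bijection $R/R\bar H\to A$. Together with step 2), this proves the theorem.
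\end{proof}

The same argument works for sets, if division is made part of the structure. A \emph{loop} is a unital magma whose left and right translations are bijective. For a pointed set $X$, let $L(X)$ be the free loop and $F(X)$ the free group on $X$, with the base point as unit.

Put $L=L(X)$ and $G=F(L)$, with generators $\ell(a)$. The group $G$ acts on $L$ by left translations. (See \cite{Dr} for multiplication groups of free loops.) Let $H=F(L\wedge L)$, with generators $(a,b)$, and define $\theta:F(X)*H\to G$ by
\[
\theta(x)=\ell(x),\qquad\theta(a,b)=\ell(ab)^{-1}\ell(a)\ell(b).
\]
We write $H_+$ for $H$ with a disjoint base point.

\begin{thm}\label{thmloop}
Let $\rho:F(X\wedge H_+)\to G$ be given by $x\wedge h\mapsto\theta(hxh^{-1})$. Then $g\mapsto\rho(g)1$ is a bijection $F(X\wedge H_+)\to L(X)$, natural in the pointed set $X$.

Consequently, the free simplicial loop on any pointed simplicial set $X$ is isomorphic, as a simplicial set, to a simplicial group of the homotopy type $\Omega\Sigma(X\wedge H_+)$.
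\end{thm}

\begin{proof}
1) Put $\Gamma=F(X)*H$. The elements $a\in L$ with $\ell(a)\in\theta(\Gamma)$ form a subloop containing $X$. Hence $\theta$ is surjective.

For injectivity we use a non-abelian version of a construction of Higman \cite{Hig} (cf.\ \cite{Mo}). The set $L\times\Gamma$ is a loop under
\[
(a;g)(b;g')=\bigl(ab;\ gg'(a,b)^{-1}\bigr).
\]
The assignment $x\mapsto(x;x)$ extends to a morphism of loops, necessarily of the form $a\mapsto(a;\lambda(a))$. Then $\lambda(x)=x$ and $\lambda(ab)^{-1}\lambda(a)\lambda(b)=(a,b)$. So $\ell(a)\mapsto\lambda(a)$ defines a left inverse of $\theta$. We identify $G$ with $\Gamma$.

2) The subgroup $H$ fixes $1\in L$. We have $\ell(a)\ell(b)\in\ell(ab)H$ and $\ell(a)^{-1}\ell(b)\in\ell(a\backslash b)H$. Hence $G=\ell(L)H$, and $g\mapsto g1$ induces a bijection $G/H\to L$.

The kernel of the retraction $F(X)*H\to H$ is freely generated by the elements $hxh^{-1}$, where $h\in H$ and $x$ is not the base point. So $\rho$ is an isomorphism onto this kernel, which maps bijectively onto $G/H$.

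All constructions are natural in $X$, so they apply degreewise to simplicial sets. The homotopy type is given by Milnor's theorem $F(Y)\simeq\Omega\Sigma Y$, see \cite{Mi}.
\end{proof}

\section{Generating series and examples}

For $\Op=\Mag_N$, let $c(t)=\sum_{n\ge1}c[N]_nt^n$ count the reduced planar trees with vertices of arity at most $N$ by their leaves. As in \cite{Ho}, define $c[N]'_n$ by
\[
\sum_{n\ge1}c[N]'_nt^n=t\,\frac{d}{dt}\log\bigl(1+c(t)\bigr).
\]
For $N=2$ these are the log-Catalan numbers $1,1,4,13,46,166,\ldots$

By (\ref{eqseries}), $\sum e_nt^n=c(t)/(1+c(t))$. For $\Mag_\omega$ the $e_n$ begin with $1,0,2,6,26$. For $\Mag$ they are the Fine numbers $1,0,1,2,6,18,\ldots$, which also count primitive operations for a non-cocommutative comultiplication on magma algebras \cite{HLR}.

\begin{cor}\label{corhilton}
Let $X$ be a wedge of $r$ spheres $S^d$, where $d\ge1$ and $r$ is finite. Then $\Mag_N(X)$ is homotopy equivalent to the weak product
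\[
\prod_{n\ge1}\bigl(\Omega S^{nd+1}\bigr)^{m_n},\qquad
m_n=\frac1n\sum_{j\mid n}\mu(j)\,c[N]'_{n/j}\,r^{n/j}.
\]
\end{cor}

\begin{proof}
The space $W(X)$ is a wedge with $e_nr^n$ spheres of dimension $nd$ for each $n$. Apply Theorem \ref{thmspace} and Hilton's theorem \cite{Hil}. The number $m_n$ of basic products of weight $n$ is determined by Witt's identity
\[
\prod_{n\ge1}(1-t^n)^{-m_n}=\Bigl(1-\sum_{n\ge1}e_nr^nt^n\Bigr)^{-1}=1+c(rt).
\]
Logarithmic differentiation gives $\sum_{j\mid n}jm_j=c[N]'_nr^n$, and M\"obius inversion gives the formula.
\end{proof}

For instance, the free H-space on $S^d$ is
\[
\Omega S^{d+1}\times\Omega S^{3d+1}\times(\Omega S^{4d+1})^3\times(\Omega S^{5d+1})^9\times\ldots
\]
So the formula which counts primitive elements in \cite[Section 6]{Ho} also determines the homotopy groups of these spaces in terms of those of spheres.

\begin{exmp}
Without $\Sigma$-freeness, $\Op(X)$ need not be a loop space at all. Let $\Cmg$ be the set operad of commutative unital magmas, and let $M=\Cmg(S^7)$. The $n$-th quotient of the length filtration is a wedge of spaces $(S^7)^{\wedge n}/\mathrm{Aut}(\tau)$, where $\tau$ runs through the abstract binary trees with $n$ leaves. For $n\ge2$, the group $\mathrm{Aut}(\tau)$ is a $2$-group containing a transposition, which acts with degree $-1$. Hence $H^*(M;\F_3)=H^*(S^7;\F_3)$.

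If $M\simeq\Omega B$ with $B$ connected, the Serre spectral sequence gives $H^*(B;\F_3)=\F_3[y]$ with $y$ of degree $8$. But $y^3=P^4y=P^1P^3y=0$, since $H^{20}(B;\F_3)=0$. This is a contradiction.
\end{exmp}

\begin{exmp}
Cocommutativity cannot be dropped from Theorem \ref{thmpbw}. Let $K=\Q$, and let $\bar C$ have a basis $x,y,z$ in degrees $2,8,10$. Let $x$ and $y$ be primitive, and let $\Delta(z)=z\otimes1+1\otimes z+x\otimes y$. The coalgebras $\Mag(C)$ and $T(W(C))$ are defined as before. Let $C'\subseteq C$ be spanned by $1,x,y$.

An element of degree $14$ in $\Mag(C)$ has the form $a=a'+m(z,x,x)$, where $a'\in\Mag(C')$ and $m$ is a combination of monomials of length $3$. The component of $\Delta(a)-\Delta^{\rm op}(a)$ with first factor in degree $2$ is $x\otimes m(y,x,x)$. So all primitive elements of degree $14$ lie in $\Mag(C')\cong T(W(C'))$. On the other hand, $T(W(C))$ contains the additional primitive element $z\otimes x\otimes x\in C^{\wedge3}$. Thus $\Mag(C)$ and $T(W(C))$ are not isomorphic as graded coalgebras.
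\end{exmp}

\begin{rem}
Theorem \ref{thmspace} does not extend to all $\Sigma$-free topological operads. For the little squares operad, the free algebra on $S^1$ is equivalent to $\Omega^2S^3$. Its rational homology has dimension $2$, so it is not a tensor algebra on generators of positive degree. We have not decided whether free algebras over arbitrary regular topological operads with unit and a binary operation are loop spaces.
\end{rem}

\end{document}
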